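# Classification of classical topological paramagnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical spin system with a local constraint can be disordered in the bulk and still be topologically nontrivial. Examples are known for $\mathbb Z_N$ spins, with $N$ prime, in two and three dimensions. Here we classify such phases for any finite symmetry group $G$, any finite abelian defect group $A$ and any dimension $d\ge2$. Every state whose conditional correlations decay has a bulk index in $H^{d-1}(G,A)$. All values occur in stable finite temperature models, and two such states are related by local symmetric stochastic moves exactly when their indices agree. The index cannot change along a path of energy functions with bounded correlation length. Where two different indices meet, conditional correlations persist at all scales, although for $d\ge3$ ordinary correlations can have finite range.

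## I. Introduction

Symmetry protected topological (SPT) phases cannot be told apart by a local order parameter, yet a symmetric path between two of them must cross a phase transition. For quantum spins, group cohomology supplies a large family of such phases [1]. Proving that such a list is complete is harder than constructing it. A recent proof in two dimensions, for example, assumes that the state has a symmetric entangler [2].

Bondesan and Ringel [3], following work on coupled superfluids [4], found a classical equilibrium version of this phenomenon. Their classical topological paramagnets (CTPs) have a symmetry $G$ and a hard local constraint, whose defects carry charges in an abelian group $A$ (their $G'$). For $G=A=\mathbb Z_N$ with $N$ prime they gave $N$ models in two dimensions and $N$ in three. In three dimensions they separated the two $\mathbb Z_2$ models by a flux response and gave evidence that the others are distinct. They left open how to read the index off the bulk, what happens for other groups, and which quantum SPT classes have classical counterparts. They obtained no upper bound on the number of phases.

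Related questions have since been studied for mixed quantum states, where phases are defined by local channels running in both directions [5,6]. Decorated domain walls [7] give a physical classification of average SPT phases [8], and suggest the answer that we prove below. One-dimensional families with generalized symmetries are treated in Ref. [9]. Local constraints protect SPT order at nonzero temperature [10], and a membrane invariant has been proposed for one such model, with quantization conditional on several tensions being positive [11]. To our knowledge, no earlier work proves that a list of CTPs is exhaustive, or gives a bulk index for general states.

In this work we do both. We make the admissibility requirements of Ref. [3] precise through the decay of conditional correlations, with no assumption about how the state is prepared. We then prove that admissible phases are in bijection with

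$$H^{d-1}(G,A).$$

Each class contains an open set of finite temperature models, and every interface between different classes has correlations at all scales.

Two notions of equivalence appear. For local symmetric moves the index is a complete invariant. For deformations of the energy, the notion used in Ref. [3], we prove that the index is invariant. We do not prove that equal indices always allow such a deformation.

## II. Two and three dimensions

We begin with examples. On the square lattice, place spins $\gamma_x\in G$ on the sites and variables $J\in A$ on the oriented links, constrained to sum to zero around each plaquette. For any homomorphism $\chi:G\to A$, the link field $\chi(\gamma_y)-\chi(\gamma_x)$ obeys the constraint and is unchanged by $\gamma\to g\gamma$. An energy that binds $J$ to this field gives a paramagnet with string order. For $G=A=\mathbb Z_2$ it is the first model of Ref. [3].

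On the cubic lattice, $J$ lives on plaquettes and no net flux may leave a cube. Take a central extension $\tilde G$ of $G$ by $A$, and lift $\gamma_x^{-1}\gamma_y$ to $\tilde G$ on each positively oriented link by a fixed rule. The oriented product of the lifts around a plaquette lies in $A$, and we bind $J$ to it. For $\tilde G=\mathbb Z_{N^2}$ this product is the discrete vorticity of Ref. [3].

### A. Generalizations

Now let $d\ge2$ and $k=d-1$. A configuration $\sigma=(s,J)$ on $\mathbb Z^d$ consists of spins $s_x$ in a finite set with a $G$ action, and an $A$-valued $k$-cochain $J$ on the cubic lattice. The group acts only on the spins. The constraint is $\delta J=0$, and a defect is a $d$-cube on which it fails. A *state* is a $G$-invariant probability measure on constrained configurations. It need not be translation invariant.

For a set of sites $X$, we write $\sigma_X$ for the spins in $X$ together with $J$ on the cells whose vertices all lie in $X$. The cube of radius $r$ about $x$ is $\Lambda(x,r)$. We use the following standard fact repeatedly.

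**(F)** A closed $j$-cochain supported in a cube vanishes if $j=0$. If $1\le j<d$, it is the coboundary of a cochain supported in a slightly larger cube. We choose this primitive by a fixed rule.

For $\phi:G^{j+1}\to A$, let $\delta\phi$ be the alternating sum over omitted arguments. A *cocycle* is a function $\omega:G^{k+1}\to A$ with $\delta\omega=0$ that is invariant under simultaneous left multiplication. Cocycles modulo coboundaries of invariant functions form $H^k(G,A)$.

A $G$-valued field $\gamma$ turns $\phi$ into a lattice cochain. On the cell with base corner $x$ and directions $e_1,\dots,e_j$, set

$$\phi(\gamma)=\sum_{\pi\in S_j}\operatorname{sgn}(\pi)\,\phi(\gamma_x,\gamma_{x+e_{\pi(1)}},\dots,\gamma_{x+e_1+\dots+e_j}).\tag{1}$$

This is the sum over the standard triangulation of the cell, so it commutes with $\delta$. For two fields we have the usual prism identity

$$\omega(\gamma')-\omega(\gamma)=\delta P(\gamma,\gamma'),\tag{2}$$

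where $P$ is the invariant cochain whose value on a simplex $x_0\dots x_{k-1}$ is $\sum_i(-1)^i\omega(\gamma_{x_0},\dots,\gamma_{x_i},\gamma'_{x_i},\dots,\gamma'_{x_{k-1}})$.

Absorbing the temperature, the general model is

$$\mathscr H=\sum_c U\big(J(c)-\omega(\gamma)(c)\big)+\sum_xV_x .\tag{3}$$

Here $U(0)=0$ and $U(a)\ge K$ for $a\ne0$. The perturbations $V_x$ are periodic, invariant functions of $\sigma_{\Lambda(x,R)}$ with $|V_x|\le\epsilon$. At $K=\infty$ and $V=0$, the spins are independent and uniform and $J=\omega(\gamma)$. We call this state $\nu_\omega$.

## III. Classification

### A. Admissible phases

Tile the lattice by blocks of side $n$. Let $X$ be a block, $B$ a union of blocks touching $X$, and $Y$ a union of blocks that do not touch $X$ and lie within distance $mn$ of it. With $\|\cdot\|$ the total variation distance, define

$$\eta_n(m)=\sup_{X,B,Y}\big\|\mu(\sigma_{X\cup B},\sigma_{B\cup Y})-\mu(\sigma_{X\cup B}\mid\sigma_B)\,\mu(\sigma_{B\cup Y})\big\|.\tag{4}$$

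We call $\mu$ *conditionally mixing* if $\eta_n(m)\to0$ as $n\to\infty$ for every $m$. No rate is required. By Pinsker's inequality it suffices that the conditional mutual information decays, a condition familiar for mixed states [6,12]. Each $\nu_\omega$ has $\eta_n=0$.

The case $B=\emptyset$ expresses short range correlations. Conditioning is what excludes deconfinement. For instance, a uniformly random closed $J$ has correlations of finite range, but the fluxes through two parts of a closed surface cancel, and they remain random when the seam between the parts is known.

To compare states we consider sequences of operations indexed by the scale $n$. A function is *local* if its value at each site or cell depends only on data within distance $Cn$, with $C$ independent of $n$ and of position. A *window* is a cube $\Lambda(x,mn)$.

- For random fields, $F\simeq F'$ means that the probability that they differ somewhere in a window tends to zero.
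- For laws, $\mu\approx\mu'$ means that the distance between their marginals on a window tends to zero.

Both limits are uniform in $x$, for each fixed $m$.

*Noise* is an independent field $\xi_x=(\gamma_x,u_x)$, uniform on $G\times[0,1]$, with $G$ acting on $\gamma_x$. A *move* is a map

$$(s,J)\mapsto(s',\,J+\delta\beta),\tag{5}$$

where $s'$ and $\beta$ are local functions of $\sigma$ and of fresh noise, $s'$ is equivariant, and $\beta$ is invariant. The spin set may change. Any symmetric random rule can be written as an equivariant function of noise: if $\varphi(\tau,u)$ realizes the rule on input $\tau$, use

$$\gamma\,\varphi(\gamma^{-1}\tau,u).\tag{6}$$

By (F), moves therefore include all circuits of range $O(n)$ built from symmetric stochastic gates that respect the constraint.

We write $\mu\to\mu'$ if some sequence of moves takes $\mu$ to laws $\approx\mu'$. This relation is transitive. Two states are *equivalent* if it holds in both directions. A state is *admissible* if it is equivalent to a conditionally mixing state.

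Finally, $\mu$ has *hidden order* $\omega$ if

$$J\simeq\omega(\hat\gamma)+\delta\beta\tag{7}$$

for a $G$-valued equivariant $\hat\gamma$ and an invariant $\beta$, both local functions of $\sigma$ and noise. Equation (7) generalizes string order. It says that the flux through an open surface is the vorticity of $\hat\gamma$, up to a term on the rim. Clearly $\mu\to\nu_\omega$ implies (7).

**Result 1.** *Every admissible state $\mu$ is equivalent to some $\nu_\omega$. The class $\operatorname{ind}\mu=[\omega]\in H^{d-1}(G,A)$ is unique, and it is the only class for which (7) holds. For admissible $\mu$ and $\mu'$, each of the following implies the others: $\mu\to\mu'$; the states are equivalent; $\operatorname{ind}\mu=\operatorname{ind}\mu'$.*

For $G=\mathbb Z_N$ and $A=\mathbb Z_M$ there are thus exactly $\gcd(N,M)$ phases in every dimension. In three dimensions with $A=\mathbb Z_2$, the group $\mathbb Z_2\times\mathbb Z_2$ has eight phases. The icosahedral group $A_5$ has two, although it has only the trivial phase in two dimensions.

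### B. Hidden order

The proof rests on a statement about functions of pure noise, established in Appendix A.

**Lemma.** *(i) Let $F$ be a local invariant $k$-cochain of the noise with $\delta F\simeq0$. Then $F\simeq\omega_n(\gamma)+\delta\beta$ for some cocycles $\omega_n$ and a local invariant $\beta$.*

*(ii) If $\omega_n(\gamma)\simeq\delta\beta$ with $\beta$ local and invariant, then $[\omega_n]=0$ for large $n$.*

*Both parts hold along any subsequence of scales. In (ii) it suffices to assume the relation in the windows about one sequence of points $x_n$.*

We now prove Result 1 in four steps.

*Step 1: uniqueness.* Suppose that $\nu_\omega\to\mu$ and that $\mu$ has hidden order $\omega'$. Both cocycles may depend on $n$. Apply the move to a sample $(\gamma^0,\omega(\gamma^0))$. The output has flux $\omega(\gamma^0)+\delta\beta_1$. Its law is $\approx\mu$, so it also satisfies (7) with $\omega'$. Using (2) to replace $\hat\gamma$ by $\gamma^0$ gives

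$$(\omega-\omega')(\gamma^0)\simeq\delta\beta_2,$$

where $\beta_2$ is a local invariant function of $\gamma^0$ and of the noise used. These data form a single noise field with group component $\gamma^0$, because any other uniform $\gamma_x$ can be traded for the invariant $(\gamma_x^0)^{-1}\gamma_x$ and stored in $u_x$. Part (ii) of the Lemma gives $[\omega]=[\omega']$ for large $n$.

*Step 2: sampling.* Let $\mu$ be conditionally mixing. We generate it block by block, in the spirit of Ref. [12]. Give the blocks $2^d$ ordered colors according to the parities of their coordinates, so that touching blocks have different colors. For a block $X$, let $B(X)$ be the union of the touching blocks of lower color. Assign to $X$ the variables of $\sigma_{X\cup B(X)}$ that are not in $\sigma_{B(X)}$. Each variable is assigned exactly once, to the block of highest color that its site or cell meets.

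In order of color, draw the variables assigned to $X$ from their $\mu$-conditional law given $\sigma_{B(X)}$. Use only the noise $\xi_X$ in that block, in the form (6). On inputs of probability zero, $\varphi$ is arbitrary. This defines a local equivariant function $f(\xi)=(s_f,J_f)$.

Fix a window. Take the blocks that meet it, and repeatedly add $B(X)$ for every block $X$ present. The resulting set has a number of blocks bounded independently of $n$. Reveal them in order of color. When $X$ is revealed, the earlier blocks consist of $B(X)$ and a set $Y$ not touching $X$. By (4), each block adds at most $\eta_n(m')$ to the distance from $\mu$, for a fixed $m'$. Hence the law of $f(\xi)$ is $\approx\mu$, and in particular $\delta J_f\simeq0$. Part (i) of the Lemma yields

$$J_f(\xi)\simeq\omega_n(\gamma)+\delta\beta(\xi).\tag{8}$$

Starting from $\nu_{\omega_n}$, use its spins as the component $\gamma$ of the noise, and output $(s_f(\xi),\,\omega_n(\gamma)+\delta\beta(\xi))$. This is a move, and by (8) it shows $\nu_{\omega_n}\to\mu$.

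*Step 3: inverting the sampler.* Prescribing the output of $f$ on a set of blocks as above imposes one condition on each $\xi_X$ separately. Given the output $\sigma$, the $\xi_X$ are therefore independent, and the law of $\xi_X$ depends only on $\sigma_{X\cup B(X)}$. This posterior rule is local and symmetric. We extend it to impossible outputs by using the unconditioned law.

Apply the rule to a true sample $\sigma$ of $\mu$, obtaining $\hat\xi=(\hat\gamma,\hat u)$. By Step 2, the joint law of $(\sigma,\hat\xi)$ is $\approx$ that of $(f(\xi),\xi)$. By (8), the move

$$(s,J)\mapsto\big(\hat\gamma,\;J-\delta\beta(\hat\xi)\big)$$

shows $\mu\to\nu_{\omega_n}$.

*Step 4: conclusion.* A local function at scale $n+1$ is also local at scale $n$. Step 1, applied to $\nu_{\omega_n}\to\mu$ and to the hidden order $\omega_{n+1}$, shows that $[\omega_n]$ is eventually constant. States $\nu_\omega$ and $\nu_{\omega+\delta b}$ are equivalent through $\beta=\pm b(\gamma)$. Thus $\mu$ is equivalent to a fixed $\nu_\omega$, and by transitivity the same holds for every admissible state.

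Step 1 shows that $[\omega]$ is the only class satisfying (7). If $\mu\to\mu'$, then $\nu_\omega\to\mu'$, so Step 1 also shows that the indices agree. Conversely, states of equal index are equivalent to the same $\nu_\omega$. This proves Result 1. $\square$

By the last sentence of the Lemma, the index is determined by the marginals of $\mu$ on large cubes placed anywhere in the bulk.

### C. Stability and phase transitions

Every index is realized at finite temperature.

**Result 2.** *Given $d$, $A$ and $R$, there are $K_0$ and $\epsilon_0>0$ such that the following holds for $K\ge K_0$ and $\epsilon\le\epsilon_0$. Every infinite volume limit of the Gibbs measures of (3) on tori is conditionally mixing and has index $[\omega]$. The free energy of two opposite defects grows at least linearly with their distance.*

The proof is in Appendix B.

Next consider any path $\mathscr H_t=\sum_xh_{x,t}$, $0\le t\le1$. We take the terms to be periodic, invariant, of bounded range, and continuously differentiable in $t$. Let $\mu_{t,L}$ be the constrained Gibbs measures on a sequence of tori of side $L\to\infty$, converging to $\mu_0$ and $\mu_1$ at the two ends. Define

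$$\kappa(r)=\sup\big|\langle\partial_th_{x,t}\,;f\rangle_{t,L}\big|.\tag{9}$$

The bracket is the connected correlation. The supremum runs over $t$, $L$, $x$ and all $|f|\le1$ that do not involve the variables $\sigma_{\Lambda(x,r)}$.

**Result 3.** *If $\kappa(r)=o(r^{-d(d+2)})$, then $\mu_0$ and $\mu_1$ are equivalent. In particular, if one of them is admissible, so is the other, with the same index.*

The proof is in Appendix C. The idea that a path of clustering Gibbs states gives local channels is due to Ref. [13]; see also Ref. [14]. We need a version that respects the constraint and the symmetry.

Only ordinary correlations enter (9), and nothing else is assumed along the path. So on *every* symmetric path between models (3) of different classes, in the regime of Result 2, the correlation length is unbounded. This includes the three-dimensional $\mathbb Z_N$ models, whose inequivalence for $N>2$ was left unproved in Ref. [3].

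### D. Surface theory

We say that a state $\mu$ *joins* $\mu_-$ and $\mu_+$ if it looks like each of them somewhere. Precisely, for both signs and every $r$,

$$\inf_x\|\mu-\mu_\pm\|_{\Lambda(x,r)}=0.$$

The shape and the couplings of the interface are arbitrary. If it breaks the symmetry spontaneously, we take the symmetric mixture.

**Result 4.** *If $\mu$ joins two admissible states of different index, there are $m$ and $c>0$ such that $\mu$ has $\eta_n(m)\ge c$ for all large $n$.*

Suppose not. Since $\eta_n(m)$ is nondecreasing in $m$, there is then a subsequence of scales along which it tends to zero for every $m$. Along this subsequence, Step 2 gives $\nu_{\omega_n}\to\mu$. Choose points $x_n^\pm$ such that $\mu$ and $\mu_\pm$ differ by at most $1/n$ on $\Lambda(x_n^\pm,n^2)$. In the windows about $x_n^\pm$, the state $\mu$ satisfies (7) with the cocycle of $\mu_\pm$. Step 1, with the single window form of the Lemma, gives $\operatorname{ind}\mu_-=[\omega_n]=\operatorname{ind}\mu_+$ for large $n$. This is a contradiction. $\square$

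When the two bulks are conditionally mixing, the correlations found here belong to the interface.

The interfaces studied in Ref. [3] have long range or quasi long range order. For $d\ge3$ neither is forced, as the following classical version of a symmetric gapped surface [15] shows.

Choose $\omega$ normalized, so that it vanishes when two consecutive arguments coincide. Every class has such a representative. Let $\gamma$ be independent uniform spins, and let $\gamma^{[g]}$ equal $\gamma$ for $x_1\le0$ and the constant $g$ for $x_1\ge1$. Let $b$ be independent and uniform on the $(k-1)$-cells that cross between the two half spaces, and zero elsewhere. Put

$$J=\omega(\gamma^{[1]})+\delta b .\tag{10}$$

This flux is closed, and the law of $(\gamma,J)$ equals $\nu_\omega$ on the left and $\nu_0$ on the right. After rotating all spins by $g$, the same $J$ is given by (10) with $\gamma^{[g]}$ in place of $\gamma^{[1]}$. By (2), this amounts to shifting $b$ by $P(\gamma^{[1]},\gamma^{[g]})$. The shift vanishes off the crossing cells, because $\omega$ is normalized and $k\ge2$. Since $b$ is uniform, the law is invariant.

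All variables in (10) are finite range functions of independent ones, so all ordinary correlations have finite range. Physically, defects are deconfined along the interface. The conditioning in Result 4 therefore cannot be dropped.

### E. The SPT perspective

Let $\hat A=\operatorname{Hom}(A,\mathbb R/\mathbb Z)$. Place $\nu_\omega$ on a closed oriented triangulated $d$-manifold, with a flat $G$ field $a$ and a flat $\hat A$ field $b$. Couple $a$ minimally to the spins, and couple $b$ to the conserved flux through $\exp(2\pi i\int b\cup J)$. For every spin configuration, $J$ represents the class $a^*\omega$. Hence

$$\frac{Z[a,b]}{Z[0,0]}=\exp\Big(2\pi i\int b\cup a^*\omega\Big).$$

These are the responses of the quantum SPT classes in the Künneth summand

$$H^{d-1}(G,A)\subset H^d(G\times\hat A,U(1)).$$

By Result 1 there are no other admissible phases, so CTPs correspond to exactly this summand. For $G=A=\mathbb Z_N$ in three dimensions, it contains $N$ of the $N^3$ quantum classes. This answers the correspondence question of Ref. [3] for admissible phases. It does not exclude sign-free representations of other kinds, which do exist [16].

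## IV. Conclusion

We have shown that classical topological paramagnets are classified by $H^{d-1}(G,A)$. The index is a hidden order of the bulk, every value is stable at finite temperature, and changing it requires an unbounded correlation length. The proofs of Results 1, 3 and 4 use only $1\le k<d$, so constraints with extended defects are classified in the same way by $H^k(G,A)$.

It remains open whether any two admissible Gibbs states of equal index can be joined by a path of finite range energies with bounded correlation length, after adding auxiliary spins. Continuous groups and lattice symmetries are also outside our treatment.

## Appendix A: Proof of the Lemma

Let $\mathcal F^j$ be the group of local $j$-cochains of the noise, not necessarily invariant, modulo those that are $\simeq0$. Let $A^*$ be the group of sequences in $A$, modulo those that are eventually zero.

*Exactness.* We claim that a closed element of $\mathcal F^j$ is exact for $1\le j<d$, and is a constant in $A^*$ for $j=0$.

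Let $\delta F\simeq0$. For a block $Q$, let $E_Q$ be the event that $\delta F\neq0$ on some cell based in $Q$. Then $\varepsilon_n=\sup_Q\Pr(E_Q)\to0$. If $F$ has range $Cn$, color the blocks periodically with $M$ colors so that blocks of equal color are more than $(2C+10)n$ apart. Each $E_Q$ then involves at most one block of each color, and each block influences at most $D$ of these events. Neither $M$ nor $D$ depends on $n$.

We freeze the noise to deterministic values, one color at a time. Suppose that all events currently have probability at most $\varepsilon$, and consider a block of the next color. Condition on the noise in this block. The sum of the probabilities of the events it influences has mean at most $D\varepsilon$, so we can choose a value for which the sum is at most $D\varepsilon$. These choices do not interfere, since each event sees only one block of that color.

Let $F^{(i)}$ be $F$ with $i$ colors frozen. All its failure probabilities are at most $D^i\varepsilon_n$. For large $n$, the deterministic cochain $F^{(M)}$ is therefore closed everywhere. It is the coboundary of a deterministic cochain if $j\ge1$, and is constant if $j=0$.

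The difference $F^{(i-1)}-F^{(i)}$ is a sum of local pieces supported in well separated cubes, one around each block of color $i$. A piece is closed unless a nearby $E_Q$ occurs for $F^{(i-1)}$ or $F^{(i)}$. When it is closed, (F) gives it a primitive, or shows that it vanishes if $j=0$. Otherwise we assign it the primitive zero. A window involves a bounded number of events, so summing over pieces and colors proves the claim.

*Descent.* We now use the descent familiar from SPT boundary anomalies [17]. Let $\mathcal B^j$ be the group of functions $G^{j+1}\to A^*$. This complex is also exact in positive degrees, with kernel $A^*$ in degree zero. Equation (1) gives an equivariant chain map $\mathcal B\to\mathcal F$ that is the identity on $A^*$.

Each $\mathcal F^j$ is a direct sum of $|G|$ subgroups that $G$ permutes simply transitively. The subgroup labeled $g$ consists of the cochains that vanish on a cell unless $\gamma=g$ at its base corner. The same is true of $\mathcal B^j$, using the first argument. By Shapiro's lemma [18], all these modules have zero group cohomology in positive degrees.

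Let $\mathcal C$ be either complex, and let $\mathcal Z^j$ denote its closed elements. For $0\le j<k$ the sequences $0\to\mathcal Z^j\to\mathcal C^j\to\mathcal Z^{j+1}\to0$ are exact. Their connecting maps give natural isomorphisms

$$\frac{(\mathcal Z^k)^G}{\delta\,(\mathcal C^{k-1})^G}\cong H^1(G,\mathcal Z^{k-1})\cong\dots\cong H^k(G,A^*).$$

The map $\mathcal B\to\mathcal F$ therefore induces an isomorphism between the left hand sides. Its surjectivity is (i) and its injectivity is (ii). Here a class $\beta$ that is invariant up to $\simeq$ has an exactly invariant representative: on a cell with base corner $x$, evaluate $\beta$ on $\gamma_x^{-1}\xi$.

Nothing changes along a subsequence. For the single window version, define $\simeq$ using only windows about $x_n$. In the exactness proof, keep only the events in $\Lambda(x_n,m_nn)$, with $m_n\to\infty$ so slowly that $\varepsilon_n\to0$ still holds. Then $F^{(M)}$ is closed in this cube, hence exact or constant there, and the rest of the proof is unchanged. $\square$

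## Appendix B: Finite temperature

We prove Result 2 on a torus, with constants $C,c>0$ depending only on $d$, $A$ and $R$. Assume $\epsilon\le1$.

*Peierls bound.* Use the variables $\gamma$ and $\tilde J=J-\omega(\gamma)$. For any region $X$, their restrictions to $X$ carry the same information as $\sigma_X$. Call two $k$-cells adjacent if they are faces of one $d$-cube. Each connected component of the support of $\tilde J$ is closed by itself.

Erasing components with $\ell$ cells in total lowers the energy by at least $(K-C)\ell$. Fix a set $T$ of cells. There are at most $C^\ell$ collections of components, including their values, that cover $T$, have $\ell$ cells, and each meet $T$. Hence

$$\Pr(\tilde J\neq0\text{ on every cell of }T)\le\sum_{\ell\ge|T|}(Ce^{-K})^\ell\le q^{|T|},\tag{B1}$$

where $q$ is as small as we wish for large $K$.

With two opposite defects at distance $\ell$, one component must connect them, and erasing it removes both. The ratio of the partition functions with and without the defects is thus at most $Ce^{-c\ell}$. This is linear confinement.

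*Conditional mixing.* Write $e^{-V_x}=e^{-\epsilon}(1+v_x)$, with $0\le v_x\le e^{2\epsilon}-1\le q$. Expand the product, and *mark* the sites where the term $v_x$ is chosen. Also mark the cells with $\tilde J\ne0$. Given $\sigma$, the site marks are independent. By (B1), any $\ell$ specified marks are therefore present with probability at most $q^\ell$. The *territory* of a mark is the cube of radius $R+2$ about its site or base corner.

We use the swapping argument of disagreement percolation [19]. Take two marked replicas $\sigma,\sigma'$ that agree on $B$ and are independent given $\sigma_B$. Each has the original law. Let $W$ be the smallest set that contains $X$ and every territory, from either replica, that it meets. Exchange between the replicas the spins in $W$ and the marks whose territories lie in $W$, together with their values of $\tilde J$.

This operation is an involution. It fixes $W$ and $\sigma_B$, and it preserves the constraint because the marked faces of a $d$-cube are exchanged all together or not at all. It also preserves the product of the two weights, since the variables entering any marked factor are all exchanged or all kept.

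If $W$ misses $Y$, the operation exchanges $\sigma_{X\cup B}$ with $\sigma'_{X\cup B}$ and fixes $\sigma_{B\cup Y}$. The distance in (4) is therefore at most $\Pr(W\cap Y\neq\emptyset)$. That event requires a chain of $\ell\ge c\operatorname{dist}(X,Y)$ distinct marks with overlapping territories, and at least half of them lie in one replica. For small $q$,

$$\Pr(W\cap Y\neq\emptyset)\le|X|\sum_{\ell\ge c\operatorname{dist}(X,Y)}(C\sqrt q)^\ell\le C|X|\,e^{-c\operatorname{dist}(X,Y)}.$$

The bound passes to infinite volume and gives conditional mixing. With $B=\emptyset$ it also shows that $\kappa$ decays exponentially on paths within this parameter region.

*Index.* Let $\beta$ be the sum of the primitives (F) of all components of $\tilde J$ with diameter at most $n$. It is local and invariant. By (B1), a larger component meets a given window with probability $O(n^de^{-cn})$. Hence $J\simeq\omega(\gamma)+\delta\beta$, and Result 1 gives the index $[\omega]$. $\square$

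## Appendix C: Deformations

We prove Result 3. Put $r=\lfloor n^{1/(d+2)}\rfloor$, and let $c_x=\partial_th_{x,t}+C_0$, with $C_0$ chosen so that $0\le c_x\le2C_0$. On the torus, let $E_x$ be the conditional expectation in $\mu_t=\mu_{t,L}$ given all variables other than $\sigma_{\Lambda(x,r)}$. Run, for $0\le t\le1$, the Markov process with generator

$$\mathcal L_tf=\sum_xc_x\,(E_xf-f).$$

Each jump resamples one cube symmetrically. By (F), it changes $J$ by the coboundary of an invariant cochain supported nearby.

*Locality.* Realize the process with Poisson clocks of rate $2C_0$, accepting a ring with probability $c_x/2C_0$. To determine the output in a window $W$, follow the rings backward in time. Each ring extends the relevant region by a distance at most $Cr$, and the expected number of chains of $\ell$ rings is at most $|W|(Cr^d)^\ell/\ell!$. Since $n/r\gg r^d$, the probability that this exploration travels a distance $\rho\ge n$ obeys

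$$p(\rho)\le|W|\,2^{-\rho/(Cr)}$$

for large $n$.

Now compute each output spin, and each value of the accumulated primitive $\beta$, by exploring only up to distance $2n$. If the exploration is unfinished, keep the old spin or set that value of $\beta$ to zero. This defines a move that agrees with the process on $W$ with probability $1-o(1)$. Its rule does not depend on $L$ once $L$ is large.

*Output law.* Let $|f|\le1$ depend on $\sigma_W$, and let $f_t(\sigma)$ be the expectation of $f$ at time 1 when the process starts from $\sigma$ at time $t$. Then $\partial_tf_t=-\mathcal L_tf_t$, while differentiating the Gibbs weight contributes $-\sum_x\langle c_x;f_t\rangle$. Adding the two contributions gives

$$\frac{d}{dt}\mu_t(f_t)=-\sum_x\langle c_x\,;E_xf_t\rangle .$$

Every term is bounded by $\kappa(r)$. If $x$ is at distance $\rho\ge4n$ from $W$, then $f_t$ differs by at most $p(\rho/2)$ from a function of the variables within distance $\rho/2$ of $W$. That function is unchanged by $E_x$, so the term is at most $\kappa(\rho/3)+Cp(\rho/2)$. Integrating in $t$,

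$$|\mu_1(f)-\mu_0(f_0)|\le C_m\Big[n^d\kappa(r)+\sum_{\rho\ge4n}\rho^{d-1}\big(\kappa(\rho/3)+p(\rho/2)\big)\Big].$$

The right side tends to zero, uniformly in $L$, $f$ and the position of $W$, because $\kappa(r)=o(r^{-d(d+2)})$. Taking $L\to\infty$ at fixed $n$ gives $\mu_0\to\mu_1$. Reversing the path gives $\mu_1\to\mu_0$. $\square$

## References

1. X. Chen, Z.-C. Gu, Z.-X. Liu and X.-G. Wen, Phys. Rev. B **87**, 155114 (2013).
2. A. Bols, W. De Roeck, M. De Wilde and B. de O. Carvalho, arXiv:2603.09959.
3. R. Bondesan and Z. Ringel, Phys. Rev. B **95**, 174418 (2017); arXiv:1606.00447.
4. S. D. Geraedts and O. I. Motrunich, Ann. Phys. **334**, 288 (2013).
5. A. Coser and D. Pérez-García, Quantum **3**, 174 (2019).
6. S. Sang and T. H. Hsieh, Phys. Rev. Lett. **134**, 070403 (2025).
7. X. Chen, Y.-M. Lu and A. Vishwanath, Nat. Commun. **5**, 3507 (2014).
8. R. Ma and C. Wang, Phys. Rev. X **13**, 031016 (2023).
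9. L. Li, Z. Bi and W. Cao, arXiv:2603.17282.
10. S. Roberts, B. Yoshida, A. Kubica and S. D. Bartlett, Phys. Rev. A **96**, 022306 (2017).
11. W. Cao and H. Watanabe, arXiv:2608.04350.
12. F. G. S. L. Brandão and M. J. Kastoryano, Commun. Math. Phys. **365**, 1 (2019).
13. R. Ma, V. Khemani and S. Sang, arXiv:2509.15204.
14. C. Yin and V. Khemani, arXiv:2611.17433.
15. J. Wang, X.-G. Wen and E. Witten, Phys. Rev. X **8**, 031048 (2018).
16. L. Shackleton, arXiv:2509.03708.
17. D. V. Else and C. Nayak, Phys. Rev. B **90**, 235137 (2014).
18. K. S. Brown, *Cohomology of Groups* (Springer, 1982), Sec. III.6.
19. J. van den Berg, Commun. Math. Phys. **152**, 161 (1993).
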